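\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\barotimes}{\mathbin{\bar{\otimes}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
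\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Closed quantum subgroups of quantum doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify all closed quantum subgroups of the quantum double of an arbitrary compact quantum group. They are the fibre products, over a classical group, of a quantum subgroup of the compact part and a quantum subgroup of the discrete part. For the $q$-deformation of a connected compact Lie group we obtain a complete list in terms of root data, which extends Kitamura's list of discrete quantum subgroups. We also show that the notions of closed quantum subgroup due to Woronowicz and to Vaes agree for these doubles, and we determine the closed quantum subgroups of finite covolume.
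\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a connected compact Lie group and $0<q<1$. Since the work of Podle\'s--Woronowicz \cite{PW} on the quantum Lorentz group, the quantum double $\rD(K_q)$ has been the standard model for the $q$-deformation of the complexification of $K$; see \cite{VY}. It is a locally compact quantum group built from the compact quantum group $K_q$ and its discrete dual. A basic structural problem is to find its closed quantum subgroups.

Kitamura classified the \emph{discrete} quantum subgroups of $\rD(K_q)$ for $K$ simply connected and semisimple \cite[Theorem~4.6]{Kit}, and for a few variants such as $U(n)$. The first step of that proof places a discrete quantum subgroup inside the quantum Borel subgroup. This step needs both discreteness and the knowledge of the finite dimensional representations of $C(K_q)$.

In this paper we drop both assumptions. Let $\phi\colon H\to G$ be any homomorphism of compact quantum groups and let $\rD(\phi)$ be its generalized quantum double, so that $\rD(G)=\rD(\id_G)$. We prove that \emph{every} closed quantum subgroup of $\rD(\phi)$ is obtained in exactly one way by gluing a closed quantum subgroup $N$ of $H$ to one of $\wh G$, along a compact group $Q$ whose function algebra is central in that of $N$. The precise statement is Theorem~\ref{thm:main}. We start from Woronowicz's notion of a closed quantum subgroup and show that Vaes's stronger condition is automatic.

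For $\rD(K_q)$ the answer is explicit, for every connected compact Lie group $K$ (Theorem~\ref{thm:Kq}). The closed quantum subgroups correspond bijectively to quadruples $(I,A,M,f)$. Here $I$ is a set of simple roots, $A$ is a closed subgroup of the maximal torus $T$ containing the coroot circles of $I$, $M$ is a closed normal subgroup of $K$, and $f$ is a homomorphism from the dual of the center of $K/M$ to $T/A$. The main theorem of \cite{Kit} is the case where $I$ is empty and $A$ is finite. For example, the quantum Lorentz group has exactly six closed quantum subgroups that are not discrete.

Brannan--Chirvasitu--Viselter \cite{BCV} introduced quantum subgroups of finite covolume, and called the discrete ones lattices. They showed that $\wh G$ is a lattice in $\rD(G)$ if $G$ is of Kac type, and Kitamura showed that $\rD(G)$ has no lattice otherwise \cite[Theorem~3.9]{Kit}. We determine all closed quantum subgroups of finite covolume in $\rD(\phi)$ (Theorem~\ref{thm:covol}). In particular we find all lattices in the Kac case, and we see that for semisimple $K$ the only quantum subgroups of finite covolume in $\rD(K_q)$ are open of finite index.

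The proof has three steps. We first reduce the problem to Hopf ideals of a multiplier Hopf algebra. The passage from such quotients to closed quantum subgroups is known \cite{RY}; for the converse we adapt the Fourier algebra argument of \cite{DKSS} and \cite[Proposition~3.5]{Kit}. Next we use that the double is a cocycle twist of the direct product $H\times\wh G$ (cf.\ \cite{DT}), so that the two have the same Hopf ideals. This extends the untwisting in \cite[Proposition~4.2]{Kit}. Finally we prove a Goursat lemma for $H\times\wh G$. Its model is Nikshych's Goursat lemma for fusion categories \cite[Theorem~2.2]{Nik}; see also \cite{Bur} for Hopf subalgebras of finite dimensional semisimple doubles. In our setting the representations of $C^u(H)$ need not be semisimple or dualizable, so a different argument is required.

For general $H$ and $G$ the classification is necessarily relative to the closed quantum subgroups of $H$ and $\wh G$, since these are themselves closed quantum subgroups of the double. We do not treat doubles of general locally compact quantum groups, nor coideals that do not come from quantum subgroups.

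Section~\ref{sec:pre} fixes notation. Section~\ref{sec:closed} contains the first two steps and Section~\ref{sec:class} the classification. Section~\ref{sec:Kq} deals with $q$-deformations, and Section~\ref{sec:covol} with finite covolume.

\section{Preliminaries}\label{sec:pre}

We write $\odot$ for algebraic tensor products and use leg numbering and Sweedler notation. Counits and antipodes are denoted by $\epsilon$ and $S$.

Locally compact quantum groups are those of \cite{KV}, with the conventions of \cite{Kit}. For such a quantum group $X$, let $h_X$ be the right Haar weight, $\red\colon C_0^u(X)\to C_0(X)$ the reducing map, and $\fW^X\in\cM(C_0^u(X)\otimes C_0^u(\wh X))$ the universal lift of the multiplicative unitary \cite{Ku01}. We regard $L^\infty(\wh X)_*$ as a closed subspace of $C_0^u(\wh X)^*$ and put
\[
\cF_X(\nu):=(\id\otimes\nu)(\fW^X),\qquad \nu\in C_0^u(\wh X)^*.
\]
The map $\red\circ\cF_X$ is injective. A homomorphism $\psi\colon X\to Y$ is a non-degenerate $*$-homomorphism $\psi^*\colon C_0^u(Y)\to\cM(C_0^u(X))$ respecting comultiplications. It respects counits, and its dual $\wh\psi^*\colon C_0^u(\wh X)\to\cM(C_0^u(\wh Y))$ satisfies
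\begin{equation}\label{eq:dual}
\psi^*\cF_Y(\nu)=\cF_X(\nu\circ\wh\psi^*);
\end{equation}
see \cite{MRW}. Following \cite{DKSS}, $X$ is a closed quantum subgroup of $Y$ \emph{in the sense of Woronowicz} if $\psi^*(C_0^u(Y))=C_0^u(X)$. It is one \emph{in the sense of Vaes} if $\wh\psi^*$ induces an injective normal $*$-homomorphism $L^\infty(\wh X)\to L^\infty(\wh Y)$. The second condition implies the first. Two closed quantum subgroups are identified if the maps $\psi^*$ have the same kernel.

An \emph{algebraic quantum group} is a multiplier Hopf $*$-algebra $\cA$ with a non-zero positive right invariant functional $h$. We use the following standard facts \cite{VD,KVD,Ku97}.
\begin{itemize}
\item[(A1)] The GNS construction of $h$ yields a locally compact quantum group $X$ whose comultiplication and right Haar weight extend those of $\cA$. The algebra $C_0^u(X)$ is the enveloping C*-algebra of $\cA$, and contains $\cA$.
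\item[(A2)] Each $a\in\cA$ equals $\cF_X(\omega_a)$ for a unique $\omega_a\in L^\infty(\wh X)_*$, and these functionals are norm dense in $L^\infty(\wh X)_*$. We have $S(a)^*=\cF_X(\omega_a^*)$, where $\omega^*(y)=\overline{\omega(y^*)}$.
\item[(A3)] Every right invariant functional on $\cA$ is a multiple of $h$. The \emph{modular element} is the group-like multiplier $\delta$ with $(\id\otimes h)\Delta(a)=h(a)\delta^{-1}$. The functional $h':=hS^{-1}$ satisfies $h=h'(\,\cdot\,\delta)$ and
\[
S\bigl((\id\otimes h')(\Delta(a)(1\otimes b))\bigr)=(\id\otimes h')((1\otimes a)\Delta(b)).
\]
\end{itemize}

Let $G$ be a compact quantum group, with Hopf $*$-algebra $\cO(G)$; see \cite{NT13}. Its closed quantum subgroups correspond to the Hopf $*$-ideals of $\cO(G)$, and the Haar state is faithful on $\cO(G)$. Let $c_c(\wh G)$ be the algebraic direct sum of the algebras $\cB(\cH_\pi)$, $\pi\in\Irr G$, and let $z_\pi$ be the unit of $\cB(\cH_\pi)$. The multiplicative unitary $W^G$ is the direct sum of the irreducible representations $W_\pi\in\cO(G)\odot\cB(\cH_\pi)$, and
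\[
(\Delta\otimes\id)(W^G)=W^G_{13}W^G_{23},\qquad(\id\otimes\wh\Delta)(W^G)=W^G_{13}W^G_{12}.
\]
Let $n^\tau_{\pi\varpi}$ be the multiplicity of $\tau$ in $\varpi\otimes\pi$, and put $\pi\cdot\varpi:=\{\tau\mid n^\tau_{\pi\varpi}>0\}$. For $0\ne x\in\cB(\cH_\tau)$ we have $\wh\Delta(x)(z_\pi\otimes z_\varpi)\neq0$ if and only if $\tau\in\pi\cdot\varpi$. A subset $\Sigma\subset\Irr G$ is \emph{fusion closed} if it contains the trivial representation $\one$, is stable under $\pi\mapsto\bar\pi$, and contains $\pi\cdot\varpi$ for all $\pi,\varpi\in\Sigma$. These subsets correspond to the closed quantum subgroups of $\wh G$ \cite[Lemma~4.1]{Kit}.

Each finite dimensional unitary representation $\pi$ has a positive invertible Woronowicz matrix $\rho_\pi$. These matrices are compatible with intertwiners and tensor products, and $d_\pi:=\Tr\rho_\pi=\Tr\rho_\pi^{-1}$ is the quantum dimension. Conjugation by $1\otimes\rho_\pi$ implements $S^2\otimes\id$ on $W_\pi$. The automorphism $\sigma$ of $\cO(G)$ determined by $h_G(ab)=h_G(b\sigma(a))$ satisfies $(\epsilon\sigma\otimes\id)(W_\pi)=\rho_\pi^2$. For irreducible $\pi$,
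\begin{equation}\label{eq:orth}
(h_G\otimes\id)(W_\pi(1\otimes x)W_\pi^*)=d_\pi^{-1}\Tr(\rho_\pi x)1.
\end{equation}
The right Haar weight of $\wh G$ is $\wh h=\bigoplus_\pi d_\pi\Tr(\rho_\pi\,\cdot\,)$. It satisfies
\begin{gather}
(\id\otimes\wh h)(W_\pi(1\otimes x)W_\pi^*)=\wh h(x)1,\qquad x\in\cB(\cH_\pi),\label{eq:adinv}\\
(\id\otimes\wh h)\wh\Delta(z_\one)=\bigoplus_\pi\rho_\pi^{-2},\qquad
(\wh h\otimes\id)\bigl(\wh\Delta(z_\tau)(z_\pi\otimes z_\varpi)\bigr)=n^\tau_{\pi\varpi}\frac{d_\pi d_\tau}{d_\varpi}z_\varpi.\label{eq:partial}
\end{gather}

From now on $\phi\colon H\to G$ is a homomorphism of compact quantum groups and $W:=(\phi^*\otimes\id)(W^G)$. We keep the letter $W$ for its images under quotient maps. The \emph{generalized quantum double} $D=\rD(\phi)$ is the locally compact quantum group associated with the algebraic quantum group $\cA:=\cO(H)\odot c_c(\wh G)$, whose structure maps are
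\begin{equation}\label{eq:double}
\begin{gathered}
\Delta(a\otimes x)=W_{32}\,\Delta(a)_{13}\,\wh\Delta(x)_{24}\,W_{32}^*,\\
S(a\otimes x)=W^*(S(a)\otimes\wh S(x))W,\qquad \epsilon(a\otimes x)=\epsilon(a)\wh\epsilon(x).
\end{gathered}
\end{equation}
Thus $C_0^u(D)=C^u(H)\otimes c_0(\wh G)$; see \cite{VY} and \cite[Lemma~3.1, Proposition~3.4]{Kit}. We abbreviate $1\otimes z_\pi$ to $z_\pi$.

\section{Closed quantum subgroups}\label{sec:closed}

Every $*$-ideal of $\cA$ has the form
\[
J=\bigoplus_{\pi\in\Irr G}J_\pi\odot\cB(\cH_\pi)
\]
for unique $*$-ideals $J_\pi\subset\cO(H)$. We call $J$ a \emph{Hopf ideal} if $\epsilon(J)=0$, $S(J)=J$, and
\[
\Delta(J)(z_\pi\otimes z_\varpi)\subset J\odot\cA+\cA\odot J\quad\text{for all }\pi,\varpi.
\]
In this case $\cA/J$ is a multiplier Hopf $*$-algebra.

\begin{prop}\label{prop:alg}
The map $(X,\psi)\mapsto J:=\cA\cap\Ker\psi^*$ is a bijection from the closed quantum subgroups of $D$ in the sense of Woronowicz onto the Hopf ideals $J$ for which $\cA/J$ is an algebraic quantum group. Moreover, $X$ is the quantum group associated with $\cA/J$, and it is closed in the sense of Vaes.
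\end{prop}

\begin{proof}
If $\cA/J$ is an algebraic quantum group, then by (A1) the quotient map extends to a surjection of the enveloping C*-algebras. This defines a closed quantum subgroup in the sense of Woronowicz, whose kernel meets $\cA$ in $J$.

Conversely, let $(X,\psi)$ be given. Since $\psi^*$ respects counits and comultiplications, the first and the last condition for a Hopf ideal hold. For $a\in\cA$, equation \eqref{eq:dual} gives $\psi^*(a)=\cF_X(\omega_a\circ\wh\psi^*)$. Hence
\[
a\in J\iff\omega_a\circ\wh\psi^*=0\iff\red\psi^*(a)=0.
\]
The middle condition is stable under $\omega_a\mapsto\omega_a^*$, so $J$ is stable under the involutive map $a\mapsto S(a)^*$. Thus $S(J)=J$, and $J$ is a Hopf ideal. The equivalence also shows that $\red\psi^*$ embeds $\cA/J$ as a dense $*$-subalgebra of $C_0(X)$.

The elements $e_\pi:=\red\psi^*(z_\pi)$ are orthogonal central projections in $C_0(X)$ with sum $1$. The left ideal $\mathfrak n=\{y\in C_0(X)\mid h_X(y^*y)<\infty\}$ is dense in $C_0(X)$. Therefore $e_\pi\mathfrak n\subset\mathfrak n$ is a dense left ideal of the unital C*-algebra $e_\pi C_0(X)$, and so it contains $e_\pi$. It follows that $h_X$ is the sum of the bounded functionals $h_X(e_\pi\,\cdot\,)$. In particular, $h_X$ restricts to a non-zero positive right invariant functional on $\cA/J$, and $\cA/J$ is dense in the GNS space of $h_X$. So $\cA/J$ is an algebraic quantum group, and $X$ is the associated locally compact quantum group.

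Let $b\in\cA/J$ be the class of $a\in\cA$. The elements $\cF_X(\omega_a\circ\wh\psi^*)$ and $\cF_X(\omega_b)$ have the same image under $\red$, whence
\begin{equation}\label{eq:omega}
\omega_a\circ\wh\psi^*=\omega_b.
\end{equation}
Consequently $\psi^*$ is the extension of the quotient map $\cA\to\cA/J$ to the enveloping C*-algebras. Its kernel is the closure of $J$, so $J$ determines the subgroup. By \eqref{eq:omega} and (A2), the contraction $\omega\mapsto\omega\circ\wh\psi^*$ maps $L^\infty(\wh D)_*$ onto a dense subspace of $L^\infty(\wh X)_*$. Its adjoint is an injective normal map $L^\infty(\wh X)\to L^\infty(\wh D)$ induced by $\wh\psi^*$, as required.
\end{proof}

We may thus speak of closed quantum subgroups of $D$ without qualification. The next lemma shows that Hopf ideals do not depend on $\phi$.

\begin{lem}\label{lem:untwist}
Let $J$ be a $*$-ideal of $\cA$, and let $r_\pi\colon\cO(H)\to\cO(H)/J_\pi$ be the quotient maps. Then $J$ is a Hopf ideal if and only if
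\begin{enumerate}
\item[(a)] $\epsilon(J_\one)=0$;
\item[(b)] $(r_\pi\otimes r_\varpi)\Delta$ vanishes on $J_\tau$ whenever $\tau\in\pi\cdot\varpi$;
\item[(c)] $S(J_\pi)=J_{\bar\pi}$ for all $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (a) says that $\epsilon(J)=0$. Conjugation by $W^*$ is inner on each block of $\cA$, and $\wh S(\cB(\cH_\pi))=\cB(\cH_{\bar\pi})$. So by \eqref{eq:double}, condition (c) says that $S(J)=J$. For $a\in J_\tau$ and $0\ne x\in\cB(\cH_\tau)$, the image of $\Delta(a\otimes x)(z_\pi\otimes z_\varpi)$ in $\cA/J\odot\cA/J$ is
\begin{equation}\label{eq:block}
W_{32}\,\bigl((r_\pi\otimes r_\varpi)\Delta(a)\bigr)_{13}\,\bigl(\wh\Delta(x)(z_\pi\otimes z_\varpi)\bigr)_{24}\,W_{32}^*.
\end{equation}
As $W_{32}$ is unitary, this vanishes if and only if one of the two middle factors does. This gives (b).
\end{proof}

\section{Classification}\label{sec:class}

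Let $N$ be a compact quantum group. A Hopf $*$-subalgebra of $\cO(N)$ contained in the center equals $\cO(Q)$, where $Q$ is the compact group of its $*$-characters. We then call $Q$ a \emph{central quotient} of $N$. The \emph{fibre} over $s\in Q$ is
\[
\cO(N)_s:=\cO(N)/\cO(N)\Ker(\ev_s).
\]
We write $r_s$ for the quotient map and $C^u(N)_s$ for the enveloping C*-algebra of $\cO(N)_s$. The fibre over the identity $e$ is $\cO(L)$ for a closed quantum subgroup $L$ of $N$, which we call the \emph{kernel}. The other fibres play the role of the cosets of $L$.

\begin{lem}\label{lem:fibre}
For each $s\in Q$ there is a unital positive functional $m_s$ on $\cO(N)$ which vanishes on $\Ker r_s$, such that
\begin{equation}\label{eq:ms}
(m_s\otimes r_t)\Delta(a)=m_{st}(a)1\qquad(s,t\in Q,\ a\in\cO(N)).
\end{equation}
In particular no fibre is zero, and $m_e=h_Lr_e$. If $Q_0\subset Q$ is dense, then the maps $r_s$, $s\in Q_0$, are jointly injective, and $\cO(Q)$ is the set of elements whose images under all of them are scalars.
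\end{lem}

\begin{proof}
Let $E\colon\cO(N)\to\cO(Q)$ be the projection that kills the coefficients of the irreducible representations not coming from $Q$. It is characterized by $h_N(ab)=h_N(E(a)b)$ for $b\in\cO(Q)$. It is $\cO(Q)$-linear and satisfies $(E\otimes\id)\Delta=\Delta E$. The function $E(a^*a)$ is non-negative, because its integral against $|b|^2$ is $h_N(b^*a^*ab)\geq0$ for every $b\in\cO(Q)$. Hence $m_s:=\ev_s\circ E$ has the stated properties.

If $r_s(a)=0$ for all $s\in Q_0$, then $E(a^*a)$ vanishes on $Q_0$. So $h_N(a^*a)=0$ and $a=0$. If $r_s(a)$ is a scalar for all $s\in Q_0$, this scalar is $m_s(a)=r_s(E(a))$, and therefore $a=E(a)$.
\end{proof}

\begin{df}\label{def:datum}
A \emph{gluing datum} $(N,Q,\Sigma,f)$ consists of a closed quantum subgroup $N$ of $H$, a central quotient $Q$ of $N$, a fusion closed subset $\Sigma\subset\Irr G$, and a map $f\colon\Sigma\to Q$ with dense range such that
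\begin{equation}\label{eq:grading}
f(\tau)=f(\pi)f(\varpi)\qquad(\pi,\varpi\in\Sigma,\ \tau\in\pi\cdot\varpi).
\end{equation}
The kernel of the central quotient is always denoted by $L$.
\end{df}

Condition \eqref{eq:grading} implies $f(\one)=e$ and $f(\bar\pi)=f(\pi)^{-1}$, so $f(\Sigma)$ is a subgroup. The condition says that $f$ is a homomorphism on the universal grading group of $\Sigma$.

\begin{thm}\label{thm:main}
Let $\phi\colon H\to G$ be a homomorphism of compact quantum groups. Each gluing datum defines a closed quantum subgroup $X=X(N,Q,\Sigma,f)$ of $\rD(\phi)$, given by the quotient
\[
C_0^u(X)=\bigoplus_{\pi\in\Sigma}C^u(N)_{f(\pi)}\otimes\cB(\cH_\pi)
\]
of $C^u(H)\otimes c_0(\wh G)$. Every closed quantum subgroup of $\rD(\phi)$, in either sense, arises from exactly one gluing datum.

The right Haar weight of $X$ is $\bigoplus_{\pi\in\Sigma}m_{f(\pi)}\otimes\wh h$. The quantum group $X$ is compact if and only if $\Sigma$ is finite, and it is discrete if and only if $L$ is finite.
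\end{thm}

\begin{proof}
\emph{Construction.} Given a datum, let $J_\pi$ be the kernel of $\cO(H)\to\cO(N)_{f(\pi)}$ for $\pi\in\Sigma$, and let $J_\pi=\cO(H)$ otherwise. For $b\in\cO(Q)$ we have $(r_s\otimes r_t)\Delta(b)=b(st)1$ and $S(b)(s)=b(s^{-1})$. So conditions (a)--(c) of Lemma~\ref{lem:untwist} hold.

The functional $\bigoplus m_{f(\pi)}\otimes\wh h$ on $\cA/J$ is positive and non-zero. To see that it is right invariant, fix $\tau,\varpi\in\Sigma$, $a\in\cO(H)$ and $x\in\cB(\cH_\tau)$. The $(\pi,\varpi)$-block of the coproduct of the class of $a\otimes x$ is \eqref{eq:block}. Only those $\pi$ with $\tau\in\pi\cdot\varpi$ matter. All of them lie in $\Sigma$ and satisfy $f(\pi)f(\varpi)=f(\tau)$. By \eqref{eq:ms}, applying $m_{f(\pi)}$ to the first leg replaces the factor in legs $1,3$ by the scalar $m_{f(\tau)}(a)$. By \eqref{eq:adinv}, applying $\wh h$ to the second leg then removes the conjugation by $W_{32}$. Summing over $\pi$ and using the right invariance of $\wh h$, we obtain $m_{f(\tau)}(a)\wh h(x)z_\varpi$, as required. Proposition~\ref{prop:alg} now produces $X$.

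\emph{Uniqueness.} By Lemma~\ref{lem:fibre}, the datum can be read off from $J$. The set $\Sigma$ consists of those $\pi$ with $J_\pi\ne\cO(H)$, and $\cO(N)=\cO(H)/\bigcap_\pi J_\pi$. The algebra $\cO(Q)$ consists of the elements of $\cO(N)$ that are scalar modulo each $J_\pi$, and $f(\pi)$ is the resulting character.

\emph{Exhaustion.} Let $J$ be any Hopf ideal, and put $\Sigma:=\{\pi\mid J_\pi\ne\cO(H)\}$. By (a)--(c), the set $\Sigma$ is fusion closed, and $J_\one$ and $\bigcap_\pi J_\pi$ are Hopf $*$-ideals of $\cO(H)$. For the intersection we use that the joint kernel of the maps $r_\pi\otimes r_\varpi$ is $(\bigcap J_\pi)\odot\cO(H)+\cO(H)\odot(\bigcap J_\pi)$. Let $L$ and $N$ be the closed quantum subgroups defined by these two ideals. We regard the maps $r_\pi$, $\pi\in\Sigma$, as a jointly injective family on $\cO(N)$. Consider
\begin{align*}
B&:=\{b\in\cO(N)\mid r_\pi(b)\in\bC1\text{ for all }\pi\in\Sigma\},\\
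B_r&:=\{b\in\cO(N)\mid(\id\otimes r_\one)\Delta(b)=b\otimes1\},\\
B_l&:=\{b\in\cO(N)\mid(r_\one\otimes\id)\Delta(b)=1\otimes b\}.
\end{align*}
We claim that these three algebras coincide.

By (b), the unital map $(r_\pi\otimes r_\one)\Delta$ factors through $r_\pi$. So for $b\in B$ we have $(r_\pi\otimes r_\one)\Delta(b)=r_\pi(b)\otimes1$ for all $\pi\in\Sigma$, that is, $b\in B_r$. Conversely, let $b\in B_r$ and $\pi\in\Sigma$. Since $\one\in\bar\pi\cdot\pi$, the map $(r_{\bar\pi}\otimes r_\pi)\Delta$ factors through $r_\one$. Hence
\[
r_\pi(b_{(1)})\otimes r_{\bar\pi}(b_{(2)})\otimes r_\pi(b_{(3)})=r_\pi(b)\otimes1\otimes1.
\]
By (c), the map $r_\pi S$ factors through $r_{\bar\pi}$. Apply the induced map to the second leg and multiply the first two legs. This gives
\[
1\otimes r_\pi(b)=r_\pi(b_{(1)}S(b_{(2)}))\otimes r_\pi(b_{(3)})=r_\pi(b)\otimes1,
\]
so $r_\pi(b)$ is a scalar. Thus $B=B_r$, and symmetrically $B=B_l$.

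We have $\Delta(B_r)\subset\cO(N)\odot B_r$ and $\Delta(B_l)\subset B_l\odot\cO(N)$, so $\Delta(B)\subset B\odot B$. Moreover $S(B)=B$ by (c), and $B$ is central by joint injectivity. Therefore $B=\cO(Q)$ for a central quotient $Q$ of $N$. For $\pi\in\Sigma$, the character $r_\pi|_B$ is the evaluation at a point $f(\pi)\in Q$, and (b) gives \eqref{eq:grading}. No non-zero element of $\cO(Q)$ vanishes on the subgroup $f(\Sigma)$, so this subgroup is dense by the Peter--Weyl theorem. Hence $(N,Q,\Sigma,f)$ is a gluing datum.

It remains to prove that $\Ker r_\pi=\cO(N)\Ker(\ev_{f(\pi)})$ for $\pi\in\Sigma$. The inclusion $\supset$ is clear. The map $E_L:=(\id\otimes h_Lr_\one)\Delta$ takes values in $B_r=B$. Since $(r_\pi\otimes r_\one)\Delta$ factors through $r_\pi$, the map $E_L$ sends $\Ker r_\pi$ into $B\cap\Ker r_\pi=\Ker(\ev_{f(\pi)})$. Let $a\in\Ker r_\pi$. As $h_L$ is faithful, there is $c\in\cO(N)$ such that $h_L(r_\one(c)\,\cdot\,)$ agrees with the counit on the finite dimensional space spanned by the elements $r_\one(a_{(2)})$. Then
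\[
S(c_{(1)})E_L(c_{(2)}a)=S(c_{(1)})c_{(2)}a_{(1)}\,h_Lr_\one(c_{(3)}a_{(2)})=a_{(1)}\,h_Lr_\one(ca_{(2)})=a.
\]
Each $c_{(2)}a$ lies in $\Ker r_\pi$, so $a\in\cO(N)\Ker(\ev_{f(\pi)})$.

\emph{The last assertions.} The algebra $C_0^u(X)$ is unital exactly when $\Sigma$ is finite. If $X$ is discrete, the unital direct summand $C^u(L)$ of $C_0^u(X)$ is finite dimensional. Conversely, if $L$ is finite, the support of its counit is a non-zero $p\in\cA/J$ with $ap=\epsilon(a)p$ for all $a\in\cA/J$. Then the dual algebraic quantum group is unital \cite{VD}, so $X$ is discrete.
\end{proof}

\begin{rem}
The fibres need not be translates of $L$ by classical points. Let $\Gamma$ be the integer Heisenberg group and $\cO(H)=\cO(G)=\bC[\Gamma]$, so that $\Irr G=\Gamma$. Take $N=H$ and $\cO(Q)=\bC[\cZ(\Gamma)]$, so that $Q=\bT$. Let $\Sigma$ be the cyclic group generated by some $g\neq1$, and let $f(g^n)=e^{2\pi in\theta}$ with $\theta$ irrational. Then $C_0^u(X)$ is the direct sum of the rotation algebras with angles $n\theta$, $n\in\bZ$. For $n\ne0$ they have no finite dimensional representation.
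\end{rem}

\section{Complex quantum groups}\label{sec:Kq}

Let $K$ be a connected compact Lie group with maximal torus $T$ and simple roots $\Pi$, and let $0<q<1$. Write $K=\wt K/Z$, where $\wt K$ is the product of a simply connected semisimple group and a torus, and $Z$ is a finite central subgroup. Deforming the semisimple factor gives $\wt K_q$, and $K_q$ is defined by $\cO(K_q)=\cO(\wt K_q)^Z$. It is coamenable and has the same fusion rules as $K$, so we identify $\Irr K_q$ with $\Irr K$.

Each $\alpha\in\Pi$ gives a homomorphism $\iota_\alpha\colon SU_{q_\alpha}(2)\to K_q$ extending the coroot $\alpha^\vee\colon\bT\to T$. Let $\vartheta_\alpha$ be the composition of $\iota_\alpha^*$ with the standard irreducible representation of $C(SU_{q_\alpha}(2))$ on $\ell^2(\bZ_{\geq0})$. It takes values in the Toeplitz algebra. Composing $\vartheta_\alpha$ with the characters of the Toeplitz algebra, we obtain all evaluations at points of $\alpha^\vee(\bT)$, and in particular the counit.

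Write $\xi*\xi':=(\xi\otimes\xi')\Delta$. The irreducible $*$-representations of $C(K_q)$ are, up to equivalence, the representations
\begin{equation}\label{eq:soib}
\vartheta_{\alpha_1}*\dots*\vartheta_{\alpha_k}*\ev_t,
\end{equation}
where $s_{\alpha_1}\cdots s_{\alpha_k}$ is a reduced word in the Weyl group and $t\in T$. For $\wt K$ this is Soibelman's theorem \cite{KS}, recalled in \cite[Section~2]{NT12}, which also says that the Weyl group element and $t$ are complete invariants. So $Z$ acts freely on the spectrum of $C(\wt K_q)$, and irreducible representations stay irreducible on the fixed point algebra $C(K_q)$. Every irreducible representation of a C*-subalgebra is contained in the restriction of an irreducible one, and the statement for $K$ follows.

We call $(I,A)$ \emph{admissible} if $I\subset\Pi$ and $A$ is a closed subgroup of $T$ containing $\alpha^\vee(\bT)$ for all $\alpha\in I$. As in \cite[Section~2]{NT12}, let $K_q^{I,A}$ be the closed quantum subgroup of $K_q$ generated by $A$ and the $\iota_\alpha$, $\alpha\in I$. Its Hopf $*$-ideal is the annihilator of the algebra generated by $A$ and the copies of $U_{q_\alpha}(\mathfrak{sl}_2)$, $\alpha\in I$.

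Let $\lambda\in\wh T$ be a dominant weight orthogonal to $I$. A unit highest weight vector of weight $\lambda$ spans a one-dimensional representation of $K_q^{I,A}$. So its diagonal coefficient $c_\lambda\in\cO(K_q)$ becomes a unitary group-like element of $\cO(K_q^{I,A})$, which depends only on $\lambda|_A$. We have $\ev_t(c_\lambda)=\lambda(t)$ for $t\in T$ and $\iota_\alpha^*(c_\lambda)=1$ for $\alpha\in I$. We fix an element $\lambda_0$ of the root lattice which is orthogonal to $I$ and strictly positive on the other simple coroots. If $\mu\in\wh T$ is orthogonal to $I$, then $\mu+n\lambda_0$ is dominant for large $n$.

Part (1) of the next proposition is probably known to experts. It is due to Podle\'s \cite{Pod} for $SU_q(2)$, and its Poisson analogue is \cite[Proposition~1.1]{NT12}.

\begin{prop}\label{prop:Kq}
\begin{enumerate}
\item Every closed quantum subgroup of $K_q$ equals $K_q^{I,A}$ for a unique admissible pair. The representation \eqref{eq:soib} factors through it if and only if all $\alpha_j\in I$ and $t\in A$.
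\item The central quotients of $K_q^{I,A'}$ correspond bijectively to the subgroups $A\subset A'$ with $(I,A)$ admissible. The quotient is $A'/A$, and its kernel is $K_q^{I,A}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $J$ be the Hopf $*$-ideal of a closed quantum subgroup $N$, and put
\[
I_N:=\{\alpha\in\Pi\mid\vartheta_\alpha(J)=0\},\qquad A_N:=\{t\in T\mid\ev_t(J)=0\}.
\]
The class of maps vanishing on $J$ is closed under $*$, and $A_N$ is a closed subgroup. Applying the characters of the Toeplitz algebra, we see that $(I_N,A_N)$ is admissible. For $\alpha\in I_N$, the representations $\ev_t$ and $\vartheta_\alpha*\ev_t$ with $t\in\alpha^\vee(\bT)$ vanish on $J$. They are the compositions of $\iota_\alpha^*$ with all irreducible representations of $C(SU_{q_\alpha}(2))$, so $\iota_\alpha^*(J)=0$. Hence $N$ contains $K_q^{I_N,A_N}$.

Suppose that \eqref{eq:soib} vanishes on $J$. Apply to every Toeplitz leg the character giving the counit; this shows $t\in A_N$. Applying it to all legs but the $j$th shows that $\vartheta_{\alpha_j}*\ev_t$ vanishes on $J$, and so $\alpha_j\in I_N$. Thus every irreducible representation of $C^u(N)$ factors through $K_q^{I_N,A_N}$, and $N=K_q^{I_N,A_N}$.

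Now let $N=K_q^{I,A}$. Clearly $I\subset I_N$ and $A\subset A_N$. For $\beta\notin I$, the element $\iota_\beta^*(c_{\lambda_0})$ is a positive power of a diagonal generator of $\cO(SU_{q_\beta}(2))$. It is not unitary, so $\beta\notin I_N$. For $t\notin A$, choose $\mu\in\wh T$ trivial on $A$ with $\mu(t)\ne1$. Then $\mu$ is orthogonal to $I$. For large $n$, the element $c_{\mu+n\lambda_0}-c_{n\lambda_0}$ lies in $J$ and is not killed by $\ev_t$. So $t\notin A_N$.

(2) Let $Q$ be a central quotient of $N=K_q^{I,A'}$. For $\alpha\in I$, the irreducible representation $\vartheta_\alpha$ is scalar on $\cO(Q)$. Composing with a character of the Toeplitz algebra, we see that it agrees there with the counit. Hence a representation \eqref{eq:soib} of $\cO(N)$ sends $b\in\cO(Q)$ to the scalar $\ev_t(b)$. It follows that restriction to $A'$ is injective on $\cO(Q)$. Its image is $\cO(A'/A)$ for a closed subgroup $A$, and $A$ determines $\cO(Q)$. The irreducible representations of the fibre over $s\in A'/A$ are the representations \eqref{eq:soib} with all $\alpha_j\in I$ and $t\in s$. By (1), the pair $(I,A)$ is admissible and the kernel is $K_q^{I,A}$.

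Conversely, let $(I,A)$ be admissible with $A\subset A'$, and let $\mu\in\wh T$ be trivial on $A$. For large $n$, the image of $c_{\mu+n\lambda_0}c_{n\lambda_0}^*$ in $\cO(N)$ is group-like, and it acts in \eqref{eq:soib} as the scalar $\mu(t)$. So it is central and depends only on $\mu|_{A'}$. These elements span a central copy of $\cO(A'/A)$.
\end{proof}

For an admissible pair and a coset $s\in T/A$, let $C(K_q^{I,A}s)$ be the quotient of $C(K_q)$ by the joint kernel of the representations \eqref{eq:soib} with all $\alpha_j\in I$ and $t\in s$. Right translation by any $t\in s$ identifies it with $C(K_q^{I,A})$. For a closed normal subgroup $M$ of $K$ and $\pi\in\Irr(K/M)$, let $\chi_\pi\in\wh\cZ(K/M)$ be the character by which the center of $K/M$ acts.

\begin{thm}\label{thm:Kq}
Let $K$ be a connected compact Lie group and $0<q<1$. The closed quantum subgroups of $\rD(K_q)$ correspond bijectively to the quadruples $(I,A,M,f)$, where $(I,A)$ is admissible, $M$ is a closed normal subgroup of $K$, and $f\colon\wh\cZ(K/M)\to T/A$ is a group homomorphism. The corresponding quantum subgroup $X$ is given by
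\[
C_0^u(X)=\bigoplus_{\pi\in\Irr(K/M)}C\bigl(K_q^{I,A}f(\chi_\pi)\bigr)\otimes\cB(\cH_\pi).
\]
It is compact if and only if $M=K$. It is discrete if and only if $I=\varnothing$ and $A$ is finite.
\end{thm}

\begin{proof}
We list the gluing data. By Tannaka duality, the fusion closed subsets of $\Irr K$ are the sets $\Sigma=\Irr(K/M)$. By M\"uger's theorem \cite{Mug}, the map $\pi\mapsto\chi_\pi$ identifies the universal grading group of $\Sigma$ with $\wh\cZ(K/M)$. By Proposition~\ref{prop:Kq}, a pair $(N,Q)$ amounts to admissible pairs $(I,A)$ and $(I,A')$ with $A\subset A'$, where $Q=A'/A$. Giving $A'$ together with a homomorphism $\wh\cZ(K/M)\to A'/A$ with dense range is the same as giving an arbitrary homomorphism into $T/A$. The fibres were identified in the proof of Proposition~\ref{prop:Kq}. Now apply Theorem~\ref{thm:main}, noting that the connected group $K/M$ is finite only if it is trivial.
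\end{proof}

\begin{rem}
Let $K$ be simply connected and semisimple. Then $K/M$ is the quotient of a product $K'$ of simple factors of $K$ by a central subgroup, and $\wh\cZ(K/M)$ runs through the subgroups of $\wh\cZ(K')$. So the case where $I=\varnothing$ and $A$ is finite is \cite[Theorem~4.6]{Kit}. For $K=U(n)$ the same case is \cite[Theorem~5.5]{Kit}.
\end{rem}

For $K=SU(2)$, a non-discrete quantum subgroup has $A=T$, so that $f$ is trivial. There are two choices of $I$ and three of $M$.

\begin{cor}
The quantum Lorentz group $\rD(SU_q(2))$ has exactly six non-discrete closed quantum subgroups. They are given by $C_0(X)=C(L)\otimes c_0(\wh F)$, where $L$ is $T$ or $SU_q(2)$, and $F$ is the trivial group, $SO_q(3)$ or $SU_q(2)$.
\end{cor}

\section{Finite covolume}\label{sec:covol}

We return to an arbitrary $\phi$, and fix $X=X(N,Q,\Sigma,f)$ with its homomorphism $\psi\colon X\to D$. The map $(\psi^*\otimes\id)\Delta$ extends to a normal action $\beta\colon L^\infty(D)\to L^\infty(X)\barotimes L^\infty(D)$, whose fixed point algebra is denoted by $L^\infty(X\backslash D)$. We say that $X$ has \emph{finite covolume} if this algebra has a normal state $\theta$ with $(\theta\otimes\id)\Delta=\theta(\,\cdot\,)1$. The unitary antipode turns this into the left-handed definition of \cite[Section~5]{BCV}.

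The \emph{cosets} $\Sigma\pi:=\bigcup_{\lambda\in\Sigma}\lambda\cdot\pi$ partition $\Irr G$. We say that $\Sigma$ has \emph{finite index} if there are finitely many of them; see \cite{Hos} for finite index quantum subgroups in general.

For a closed quantum subgroup $F$ of $H$, let $\pi|_F$ be the pullback of $\pi\in\Irr G$ to $F$, and let $\rho^F_\pi$ be its Woronowicz matrix. Both $\rho_\pi$ and $\rho_\pi^F$ implement $S^2$ on $\pi|_F$, and $\rho_\pi^F$ commutes with the self-intertwiners of $\pi|_F$. So the two matrices commute, and $\rho_\pi(\rho_\pi^F)^{-1}$ is a positive $F$-intertwiner. The same holds with $\rho_\pi^H$ in place of $\rho_\pi$.

\begin{lem}\label{lem:modular}
We have $\rho^N_\pi=\rho^L_\pi$ for all $\pi$, and the modular element of $X$ is
\[
\delta_X=\bigoplus_{\pi\in\Sigma}1\otimes\bigl(\rho_\pi(\rho_\pi^L)^{-1}\bigr)^2.
\]
\end{lem}

\begin{proof}
For $a,b\in\cO(N)$ and $c\in\cO(Q)$, centrality gives $h_N(abc)=h_N(b\sigma_N(a)c)$. Hence $E(ab)=E(b\sigma_N(a))$, with $E$ as in the proof of Lemma~\ref{lem:fibre}. Evaluating at $e$ and using that $h_L$ is faithful, we get $r_e\sigma_N=\sigma_Lr_e$. Composing with the counit gives $\rho_\pi^N=\rho_\pi^L$. In particular $\kappa_\pi:=\rho_\pi(\rho_\pi^L)^{-1}$ is an $N$-intertwiner.

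Put $\Phi_s(y):=(m_s\otimes\id)(W(1\otimes y)W^*)$ for $y\in\cB(\cH_\pi)$. Since $h_X(z_\one)=1$, we have $\delta_X^{-1}=(\id\otimes h_X)\Delta(z_\one)$. By \eqref{eq:double} and \eqref{eq:partial}, its $\pi$-block is $1\otimes\Phi_s(\rho_\pi^{-2})$ with $s=f(\bar\pi)$. From \eqref{eq:ms} we get $\Phi_s=\Phi_s\Phi_e$. Applying \eqref{eq:orth} to the irreducible summands of $\pi|_L$ gives $\Phi_e((\rho_\pi^L)^{-2})=1$. Therefore $\Phi_s(\rho_\pi^{-2})=\Phi_s(\kappa_\pi^{-2})=\kappa_\pi^{-2}$.
\end{proof}

\begin{thm}\label{thm:covol}
The closed quantum subgroup $X(N,Q,\Sigma,f)$ of $\rD(\phi)$ has finite covolume if and only if $\Sigma$ has finite index and, for every $\pi\in\Irr G$, the representations $\pi|_H$ and $\pi|_L$ have the same quantum dimension.
\end{thm}

The role of modular elements in the proof is that of the criterion for invariant weights in \cite[Section~3]{BCV}. We argue directly, because we also need to decide whether the weight is finite.

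\begin{proof}
Let $P:=(h_X\otimes\id)\beta$. This is a normal operator valued weight from $L^\infty(D)$ to $L^\infty(X\backslash D)$. By \eqref{eq:adinv} and \eqref{eq:partial},
\[
P(z_\pi)=\sum_{\tau\in\Irr G}\Bigl(\frac{d_\pi}{d_\tau}\sum_{\lambda\in\Sigma}n^\pi_{\lambda\tau}d_\lambda\Bigr)z_\tau.
\]
The coefficient of $z_\tau$ is at most $d_\pi^2$ and vanishes for $\tau\notin\Sigma\pi$. It is at least $1$ for $\tau=\pi$. It is constant on cosets, because $P(z_\pi)$ is $\beta$-invariant. Thus
\begin{equation}\label{eq:P}
P(z_\pi)=k_\pi p_{\Sigma\pi},\qquad 1\le k_\pi\le d_\pi^2,\qquad p_{\Sigma\pi}:=\sum_{\tau\in\Sigma\pi}z_\tau.
\end{equation}
In particular $P$ takes bounded values on $\cA$. For $a,b\in\cA$, coassociativity gives
\begin{gather}
(P\otimes\id)(\Delta(a)(1\otimes b))=\Delta(P(a))(1\otimes b),\label{eq:right}\\
(\psi^*\otimes P)((b\otimes1)\Delta(a))=\psi^*(b)\delta_X^{-1}\otimes P(a).\label{eq:left}
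\end{gather}
We first show that $X$ has finite covolume if and only if $\Sigma$ has finite index and $\psi^*(\delta_D)=\delta_X$.

Let $\theta$ be an invariant normal state. By \eqref{eq:right}, the functional $\theta P$ on $\cA$ is right invariant, so $\theta P=c\,h_D$ for some $c\geq0$. By \eqref{eq:P} we have $\theta(p_{\Sigma\pi})=c\,d_\pi^2/k_\pi$. These numbers, taken over all cosets, sum to $1$. Hence $c>0$, and since each of them is at least $c$, the index is finite. Applying $\id\otimes\theta$ to \eqref{eq:left} gives $\psi^*(\delta_D)=\delta_X$.

Conversely, assume these two conditions and write $\delta=\delta_D$. For $a,b\in\cA$, (A3) gives
\begin{align*}
h_D(P(a)b)&=h_X\psi^*\bigl((\id\otimes h_D')(\Delta(a)(1\otimes b\delta))\bigr)\\
&=(h_X'\psi^*\otimes h_D')\bigl((1\otimes a)\Delta(b)(\delta\otimes\delta)\bigr)=h_D(aP(b)).
\end{align*}
Let $u:=\sum k_\pi^{-1}z_\pi$, where $\pi$ runs through a set of representatives of the cosets. This is a positive central element of $\cA$ with $P(u)=1$. The functional $\theta:=h_D(u\,\cdot\,)$ on $L^\infty(X\backslash D)$ is positive, normal and non-zero, and $\theta P=h_D$ on $\cA$ by the last display. By \eqref{eq:right}, $\theta$ is invariant on $P(\cA)$. The map $y\mapsto P(uy)$ is a normal projection of $L^\infty(D)$ onto $L^\infty(X\backslash D)$, so $P(\cA)$ is $\sigma$-weakly dense in the latter. Hence $\theta$ is invariant, and $X$ has finite covolume.

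Now put $\nu_\pi:=\rho_\pi^H(\rho_\pi^L)^{-1}$. Lemma~\ref{lem:modular}, applied to $X$ and to $D$ itself, shows that $\psi^*(\delta_D)=\delta_X$ if and only if $\nu_\pi=1$ for all $\pi\in\Sigma$. Suppose that this holds and that the index is finite. The matrices $\nu_\pi$ are compatible with intertwiners and tensor products. So the spectrum of $\nu_\pi$ depends only on the coset of $\pi$, and the union of all the spectra is a finite set of positive numbers closed under products. It is therefore $\{1\}$, and $\nu_\pi=1$ for all $\pi\in\Irr G$.

Finally, $\Tr(\rho_\pi^Ly)=\Tr((\rho_\pi^L)^{-1}y)$ for every $L$-intertwiner $y$. Hence
\[
2\Tr\rho_\pi^H=\Tr\rho_\pi^H+\Tr(\rho_\pi^H)^{-1}=\Tr\bigl(\rho_\pi^L(\nu_\pi+\nu_\pi^{-1})\bigr)\geq2\Tr\rho_\pi^L,
\]
with equality if and only if $\nu_\pi=1$. This completes the proof.
\end{proof}

Quantum dimensions and ordinary dimensions agree exactly for the compact quantum groups of Kac type. This class contains the finite quantum groups and is closed under passing to closed quantum subgroups. We therefore obtain the following, whose second assertion is \cite[Theorem~3.9]{Kit}.

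\begin{cor}
If $G$ is of Kac type, the lattices of $\rD(G)$ are exactly the quantum subgroups $X(N,Q,\Sigma,f)$ with $L$ finite and $\Sigma$ of finite index. Otherwise $\rD(G)$ has no lattice.
\end{cor}

\begin{cor}
The closed quantum subgroup of $\rD(K_q)$ attached to $(I,A,M,f)$ has finite covolume if and only if $I=\Pi$ and $M$ is finite. If $K$ is semisimple, the closed quantum subgroups of finite covolume are thus given by
\[
C_0(X)=C(K_q)\otimes c_0(\wh{K_q/M}),\qquad M\subset\cZ(K).
\]
\end{cor}

\begin{proof}
Two irreducible representations of $K$ lie in the same coset of $\Irr(K/M)$ if and only if their restrictions to $M$ have a common irreducible summand. By Clifford's theorem, the cosets then partition $\Irr M$ into non-empty finite sets. So the index is finite if and only if $M$ is finite.

Here $L=K_q^{I,A}$. If $I=\Pi$, then $L$ is the kernel of a central quotient of $K_q$ by Proposition~\ref{prop:Kq}, and $\rho_\pi^L=\rho_\pi$ for all $\pi$ by the proof of Lemma~\ref{lem:modular}. If $I\ne\Pi$, let $\pi$ have highest weight $\lambda_0$. Its highest weight vector spans a one-dimensional representation of $L$, so $\rho_\pi^L$ fixes it. On the other hand, $\rho_\pi$ multiplies it by $q^{\pm\sum_{\beta>0}(\beta,\lambda_0)}\neq1$, the sum being over the positive roots. Hence $\nu_\pi\ne1$, and the quantum dimensions differ. Now apply Theorem~\ref{thm:covol}. For semisimple $K$ the condition $I=\Pi$ forces $A=T$, and finite normal subgroups are central.
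\end{proof}

\begin{thebibliography}{99}
\bibitem{BCV} M.~Brannan, A.~Chirvasitu and A.~Viselter, \emph{Actions, quotients and lattices of locally compact quantum groups}, Doc. Math. \textbf{25} (2020); arXiv:1912.00227.
\bibitem{Bur} S.~Burciu, \emph{Normal Hopf subalgebras of semisimple Drinfeld doubles}, arXiv:1005.2892.
\bibitem{DKSS} M.~Daws, P.~Kasprzak, A.~Skalski and P.~M.~So{\l}tan, \emph{Closed quantum subgroups of locally compact quantum groups}, Adv. Math. \textbf{231} (2012), 3473--3501.
\bibitem{DT} Y.~Doi and M.~Takeuchi, \emph{Multiplication alteration by two-cocycles---the quantum version}, Comm. Algebra \textbf{22} (1994), 5715--5732.
\bibitem{Hos} M.~Hoshino, \emph{Finite index quantum subgroups of discrete quantum groups}, arXiv:2503.14044.
\bibitem{Kit} K.~Kitamura, \emph{Discrete quantum subgroups of complex semisimple quantum groups}, arXiv:2303.14656.
\bibitem{KS} L.~I.~Korogodski and Y.~S.~Soibelman, \emph{Algebras of functions on quantum groups. Part~I}, Math. Surveys Monogr. \textbf{56}, Amer. Math. Soc., 1998.
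\bibitem{Ku97} J.~Kustermans, \emph{Universal C*-algebraic quantum groups arising from algebraic quantum groups}, preprint, 1997.
\bibitem{Ku01} J.~Kustermans, \emph{Locally compact quantum groups in the universal setting}, Internat. J. Math. \textbf{12} (2001), 289--338.
\bibitem{KV} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.
\bibitem{KVD} J.~Kustermans and A.~Van Daele, \emph{C*-algebraic quantum groups arising from algebraic quantum groups}, Internat. J. Math. \textbf{8} (1997), 1067--1139.
\bibitem{MRW} R.~Meyer, S.~Roy and S.~L.~Woronowicz, \emph{Homomorphisms of quantum groups}, M\"unster J. Math. \textbf{5} (2012), 1--24.
\bibitem{Mug} M.~M\"uger, \emph{On the center of a compact group}, Int. Math. Res. Not. (2004), no.~51, 2751--2756.
\bibitem{NT12} S.~Neshveyev and L.~Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. \textbf{312} (2012), 223--250; arXiv:1103.4346.
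\bibitem{NT13} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es \textbf{20}, Soc. Math. France, 2013.
\bibitem{Nik} D.~Nikshych, \emph{Classifying braidings on fusion categories}, arXiv:1801.06125.
\bibitem{Pod} P.~Podle\'s, \emph{Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups}, Comm. Math. Phys. \textbf{170} (1995), 1--20.
\bibitem{PW} P.~Podle\'s and S.~L.~Woronowicz, \emph{Quantum deformation of Lorentz group}, Comm. Math. Phys. \textbf{130} (1990), 381--431.
\bibitem{RY} D.~Rivet and R.~Yuncken, \emph{Bornological quantum groups as locally compact quantum groups}, arXiv:2106.02386.
\bibitem{VD} A.~Van Daele, \emph{An algebraic framework for group duality}, Adv. Math. \textbf{140} (1998), 323--366.
\bibitem{VY} C.~Voigt and R.~Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Math. \textbf{2264}, Springer, 2020.
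\end{thebibliography}

\end{document}
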